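# A normal form and the sharp Weyl law for Toeplitz operators with indicator symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the Toeplitz operator whose symbol is the indicator function of a smooth compact domain in a symplectic manifold of bounded geometry and dimension $2n$. We show that, to all orders, $T$ is the Gaussian distribution function of a perturbed and rescaled Toeplitz operator with smooth symbol. This improves the remainder in the Weyl law from $o(p^{n-1/2})$ to the optimal $O(p^{n-1})$, and gives a third term when the closed characteristics of the boundary have measure zero. It also proves the complete trace expansion for smooth test functions expected by Charles and Estienne, extends it to the entanglement entropy, and proves Halvdansson's conjecture for smooth domains.

## 1. Introduction

### Setting

We use the setting of Apredoaei [A]. Let $(X,\omega)$ be a symplectic manifold of dimension $2n$ with a complete metric $g^{TX}$. Let $L$ and $E$ be Hermitian bundles with Hermitian connections, of ranks $1$ and $r$, with $\frac{i}{2\pi}R^L=\omega$. Put
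$$\omega=g^{TX}(J_0\cdot,\cdot),\qquad J=J_0(-J_0^2)^{-1/2},\qquad g_J=\omega(\cdot,J\cdot).$$
Assume that these data have bounded geometry and that $g_J\ge c\,g^{TX}$ for some $c>0$. The *Kähler case* means $J_0=J$ and $\nabla J=0$.

Let $P$ be the spectral projector of the renormalized Bochner Laplacian on $L^p\otimes E$ onto the part of the spectrum that stays bounded as $p\to\infty$. The Toeplitz operators $T_a=PaP$ act on its range. Fix a compact domain $W$ with smooth boundary $V\neq\emptyset$, and set
$$T=T_{\mathbf 1_W},\qquad N_p(\lambda)=\#\{j:\lambda_j>\lambda\},$$
where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $T$.

Write $d\mu=\omega^n/n!=\beta\,dv_X$, and let $S$ be the hypersurface measure of $g_J$. Put
$$\Phi(s)=\int_{-\infty}^s e^{-t^2/2}\frac{dt}{\sqrt{2\pi}},\qquad c_0=r\mu(W),\qquad c_1=\frac{rS(V)}{2\sqrt\pi}.$$
The trace $\operatorname{tr}T=\int_W\operatorname{tr}P(x,x)\,dv_X=c_0p^n+O(p^{n-1})$ has a complete expansion in integer powers of $p$.

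### Previous results

The best known Weyl law for a general smooth domain is, for fixed $\alpha$,
$$N_p(\Phi(\alpha))=c_0p^n-c_1\alpha\,p^{n-1/2}+o(p^{n-1/2}).\tag{1}$$
It is due to Oldfield [O] on $\mathbb C^n$, to Charles and Estienne [CE] on compact Kähler manifolds, and to Apredoaei [A] in bounded geometry. (The constant $C(V)$ of [A] equals $S(V)$ when the normal to $V$ is an eigenvector of $J_0^2$, for instance when $J_0=J$. The block decomposition of $J_0$ used there requires this condition. We do not assume it.)

Complete expansions of $\operatorname{tr}g(T)$ [CE, A] and of the kernel $g(T)(x,x)$ [A] are known for *polynomials* $g$. After their Theorem 1.2, Charles and Estienne state that they expect the trace expansion to hold for smooth $g$. For the entanglement entropy of a general domain, the known result is the leading term [CE, LSS].

For Gaussian time-frequency localization on dilates $R\Omega\subset\mathbb R^2$, Halvdansson [H] conjectured that, with the usual normalization of $\operatorname{erfc}$,
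$$\sup_j\Big|\lambda_j-\tfrac12\operatorname{erfc}\Big(\sqrt{2\pi}\,\frac{j-R^2|\Omega|}{R|\partial\Omega|}\Big)\Big|=O(1/R).\tag{2}$$
He proved this for rotation-invariant sets with finitely many components. Camper and Guan [CG] recently disproved (2) for some rough sets. For $C^2$ boundaries they obtained $o(1)$, with no rate.

### New results

**Theorem 1 (Weyl law).** There is a constant $c_2$ such that, for every $\Lambda>0$ and uniformly for $p^{-\Lambda}\le\Phi(\alpha)\le1-p^{-\Lambda}$,
$$N_p(\Phi(\alpha))=\operatorname{tr}T-c_1\alpha\,p^{n-1/2}+c_2(\alpha^2-1)\,p^{n-1}+O(p^{n-1}).$$
If the union of the closed characteristics of $V$ has measure zero in $V$, the remainder is $o(p^{n-1})$, uniformly in the same range. In the Kähler case,
$$c_2=\frac r{24\pi}\int_V\big(3\operatorname{tr}\mathrm{II}-\mathrm{II}(J\nu,J\nu)\big)\,dS,\tag{3}$$
where $\nu$ is the inward unit normal and $\mathrm{II}$ is the second fundamental form, taken positive for balls.

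Characteristics are the leaves of $\ker(\omega|_{TV})$. The measure-zero condition holds, for example, for irrational ellipsoids in $\mathbb C^n$ with $n\ge2$.

Without such a condition the remainder is optimal. For a ball in $\mathbb C^n$, the homogeneous polynomials of each degree form an eigenspace, so $N_p$ has jumps of order $p^{n-1}$ in $[\frac13,\frac23]$.

**Corollary 2.** Uniformly in $j$,
$$\lambda_j=\Phi\Big(\frac{c_0p^n-j}{c_1p^{n-1/2}}\Big)+O(p^{-1/2}).$$
In particular, (2) holds for every compact domain $\Omega$ with smooth boundary.

Fix a smooth function $\rho$ that is positive inside $W$, negative outside $W$, and equal to $-1$ off a compact set. On a collar $\mathcal U=\{|\rho|<\eta\}$ of $V$, we require it to be $2\sqrt\pi$ times the signed $g_J$-distance to $V$.

Call $g$ *admissible* if it is Hölder continuous on $[0,1]$ and $G=g\circ\Phi$ is a Schwartz function. Every smooth $g$ with $g(0)=g(1)=0$ is admissible. So are $-t\log t-(1-t)\log(1-t)$ and the Rényi entropy functions of finite positive order.

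**Theorem 3 (complete expansions).** Let $g$ be admissible.

(a) We have $|g(T)(x,x)|\le Cp^ne^{-c\sqrt p\,d(x,V)}$. Uniformly on $\mathcal U$,
$$g(T)(x,x)\sim\sum_{j\ge0}p^{n-j/2}I_j\big(x,\sqrt p\,\rho(x)\big),\qquad I_0(x,s)=\beta(x)\,(G*\Phi')(s),$$
where $I_j$ is smooth and Schwartz in $s$.

(b) There are polynomials $\Theta_j$ of parity $j$, independent of $g$, with $\Theta_0=c_1$ and $\Theta_1=-2c_2s$, such that
$$\operatorname{tr}g(T)\sim\sum_{j\ge0}p^{n-(j+1)/2}\int_{\mathbb R}G(s)\Theta_j(s)\,ds.$$

Adding a linear function to $g$ gives the expansion expected in [CE]. For the entropies $G$ is even, so only the powers $p^{n-1/2-k}$, $k\in\mathbb N$, occur. On a surface, the area law therefore has no constant term and has error $O(p^{-1/2})$.

These results come from a normal form. Put
$$h=p^{-1/2},\qquad A=h^{-1}T_\rho .$$
A *polynomial in $A$* is a finite sum $\sum_kT_{a_k}A^k$ with $a_k\in C_b^\infty(X,\operatorname{End}E)$ independent of $p$. It has *parity* $j$ if only $k\equiv j\pmod 2$ occur. Fix a real $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and write $\operatorname{Re}R=(R+R^*)/2$.

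**Theorem 4 (normal form).** There are polynomials $Q_j$ in $A$, of parity $j+1$ and with Hermitian coefficients, such that for every $N$ and all sufficiently small $\delta>0$,
$$\|T-\Phi(B_N)\|=O(h^{N+1}),\qquad B_N=A+\sum_{j=1}^Nh^j\operatorname{Re}\big(Q_j\,\zeta(h^\delta A)\big).\tag{4}$$
Moreover, $Q_1=\frac16T_\kappa(A^2-1)$ for a real scalar function $\kappa\in C_c^\infty(X)$.

This is an operator version of the Cornish–Fisher expansion of a quantile. As in probability, we obtain it from a characteristic function, here $Pe^{it\rho/h}P$.

**Conventions.** Throughout, $p$ is large and $\langle t\rangle=(1+t^2)^{1/2}$. We write $R\sim\sum h^jR_j$, with $R_j=O(1)$, if the remainder after the terms $j<N$ is $O(h^N)$ for every $N$. The norm is the operator norm unless another is named. In the presence of a parameter $t\in\mathbb R$, each bound may contain a power of $\langle t\rangle$. It suffices to prove remainder bounds $O(h^{N'})$ with $N'\to\infty$ as $N\to\infty$.

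## 2. Quoted results and standard consequences

Let $\mathfrak p_{xy}$ denote parallel transport along the short geodesic from $y$ to $x$.

**(B1)** [KMM, Theorem 1.2]. For every $k$, $|P(x,y)|_{C^k}\le C_kp^nh^{-k}e^{-c\,d(x,y)/h}$.

Volumes of balls grow at most exponentially, so $\int_Xe^{-c\,d(x,y)/h}dv_X(y)=O(p^{-n})$ uniformly in $x$.

**(B2)** [KMM, Theorem 4.3]. Uniformly in $y$, for $|hZ|$ below a fixed constant,
$$P(\exp_yhZ,y)=p^n\mathfrak p\Big(\sum_{j<N}h^j\Pi_j(y,Z)+O(h^Ne^{-c|Z|})\Big)+O(e^{-c/h}).$$
Here $\Pi_0=\beta(y)e^{-\pi|Z|_J^2/2}$. The quotient $\Pi_j/\Pi_0$ is a polynomial in $Z$ of parity $j$ and degree at most $3j$, with $C_b^\infty$ coefficients. The term $\Pi_1$ is scalar and vanishes in the Kähler case, because the same is true of the operator $\mathcal O_1$ from which it is computed [MM1, Theorem 1.4].

**(B3)** [ILMM, K]. For $a,b\in C_b^\infty(X,\operatorname{End}E)$,
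$$T_aT_b\sim\sum_jp^{-j}T_{C_j(a,b)},$$
with $C_j$ bidifferential and $C_0(a,b)=ab$. For scalars, $C_1(a,b)-C_1(b,a)=i\{a,b\}$, with the Poisson bracket of $2\pi\omega$. By the uniform boundedness principle, the remainders are bounded by products of seminorms of $a$ and $b$.

We record three consequences. Let $f$ be real and constant off a compact set, and let $H=T_f$. The estimates are uniform for $f$ in bounded subsets of $C_b^\infty$.

*Functional calculus.* Put $d_0=1$, and for $j\ge1$ solve
$$\partial_\tau d_j=i\sum_{k=1}^je^{-i\tau f}C_k(f,d_{j-k}e^{i\tau f}),\qquad d_j(0)=0.$$
The $d_j$ are polynomials in $\tau$, and Duhamel's formula gives
$$e^{i\tau H}\sim\sum_jp^{-j}T_{d_j(\tau)e^{i\tau f}}.\tag{5}$$
By Fourier inversion and (B3), for smooth $\psi$,
$$T_a\psi(H)=O(p^{-\infty})\quad\text{if }\psi=0\text{ near }\overline{f(\operatorname{supp}a)}.\tag{6}$$

*Egorov's theorem.* The map $a\mapsto i(C_1(f,a)-C_1(a,f))$ is a derivation. On scalars it generates the Hamiltonian flow $\phi_t$ of $f$. It is therefore a covariant derivative along this flow plus a term of order zero. Solving the transport equations gives, for scalar $b$ and bounded $t$,
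$$e^{itpH}T_be^{-itpH}=\sum_{j<N}p^{-j}T_{b^{(j)}(t)}+O(|t|p^{-N}),\tag{7}$$
with $b^{(0)}(t)=b\circ\phi_t$ and $b^{(j)}(0)=0$ for $j\ge1$.

*Trace norms.* If $a$ has compact support, then $\|T_a\|_1=O(p^n)$, and the expansions of $T_aT_b$ and $T_bT_a$ hold in trace norm with an extra factor $p^n$.

To see the second claim, take a compactly supported $\chi$ equal to $1$ near $\operatorname{supp}a$. Split the remainder $R$ of $T_aT_b$ as $T_\chi R+T_{1-\chi}R$. The first part has trace norm $O(p^n\|R\|)$. Each term of the second contains a factor $\big((1-\chi)P\mathbf 1_{\operatorname{supp}a}\big)(a'P)$ with $\operatorname{supp}a'\subset\operatorname{supp}a$. By (B1), these two operators have Hilbert–Schmidt norms $O(p^{-\infty})$ and $O(p^{n/2})$. For $T_bT_a$, take adjoints.

## 3. The characteristic function

### 3.1. A kernel calculus

We use a variant of the kernel calculi of [MM2, C]. Let $\mathcal S$ be the space of smooth $k(y,Z)\in\operatorname{End}E_y$, $Z\in T_yX$, all of whose covariant derivatives in $y$ are Schwartz in $Z$, uniformly in $y$. Let $\zeta_0$ be a cutoff of small support, equal to $1$ near $0$, and put
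$$\operatorname{Op}(k)(x,y)=p^n\zeta_0(d(x,y))\,\mathfrak p_{xy}\,k(y,h^{-1}\exp_y^{-1}x).$$
For a kernel $K$, put
$$\|K\|_*=\max\Big(p^{-n}\sup|K|,\ \sup_x\int|K|\,dv_X(y),\ \sup_y\int|K|\,dv_X(x)\Big).$$
This norm is submultiplicative and dominates the operator norm. The norm $\|\operatorname{Op}(k)\|_*$ is bounded by a seminorm of $k$, and it tends to $0$ only if $k=0$.

**Lemma 5.** We have $\operatorname{Op}(k)\operatorname{Op}(k')\sim\sum h^j\operatorname{Op}(k*_jk')$ in $\|\cdot\|_*$, with remainders bounded by products of seminorms. Here
$$(k*_jk')(y,Z)=\int e^{-i\pi\omega(Z,Z')}(\mathcal D_jk)(y,Z-Z')\,k'(y,Z')\,dZ',$$
and $\mathcal D_j$ is a differential operator whose coefficients are polynomial in $(Z,Z')$ and $C_b^\infty$ in $y$. We have
$$\mathcal D_0=1,\qquad \mathcal D_1=i\theta_3(Z,Z')+\nabla_{Z'},$$
where $\nabla$ acts on $y$, and $\theta_3$ is a real cubic form that vanishes if $\nabla\omega=0$.

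*Proof.* In the composition integral, put $x=\exp_yhZ$ and write the intermediate point as $x'=\exp_yhZ'$. Transport all fibres radially to $y$. Let $O_m$ denote a smooth function of $(Z,Z')$ vanishing to order $m$ at the origin.

The holonomy of $L^p$ around the geodesic triangle $y,x',x$ is $\exp(ih^{-2}\theta(hZ,hZ'))$, where $\theta$ is $2\pi$ times the flux of $\omega$. Thus $\theta$ is real and
$$\theta=-\pi\omega(Z,Z')+\theta_3+O_4,$$
with $\theta_3$ linear in $\nabla\omega$. The vector $\exp_{x'}^{-1}x$ becomes $\xi(hZ,hZ')$, where $\xi=Z-Z'+O_3$ and $|\xi|\asymp|Z-Z'|$. The holonomy of $E$ and the volume density are $1+O_2$, evaluated at $(hZ,hZ')$.

Apply Taylor's formula in $h$ to the integrand without its cutoffs. Each $h$-derivative is bounded by a polynomial in $(Z,Z')$ times an arbitrary negative power of $\langle Z-Z'\rangle\langle Z'\rangle$. Where a cutoff differs from $1$, we have $|Z|+|Z'|\ge c/h$, so that region is negligible. The remainder kernel is therefore $O(p^nh^N\langle Z\rangle^{-2n-1})$ and is supported near the diagonal. ∎

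The product $k\circ k'=\sum h^jk*_jk'$ on $\mathcal S[[h]]$ is associative, because expansions in $\|\cdot\|_*$ determine their symbols. By (B1) and (B2), $P$ has symbol $\Pi=\sum h^j\Pi_j$. Hence $\Pi\circ\Pi=\Pi$.

Left multiplication by $a\in C_b^\infty$ multiplies a symbol by the Taylor series of $a(\exp_yhZ)$. The commutator with $\rho/h$ multiplies it by the Taylor series of
$$D=h^{-1}\big(\rho(\exp_yhZ)-\rho(y)\big)=\ell(Z)+hq(Z)+\cdots,$$
where $\ell=d\rho_y$ and $q=\frac12\operatorname{Hess}_y\rho$. Thus multiplication by $D$ is a derivation of $\circ$, and
$$P^t=e^{it\rho/h}Pe^{-it\rho/h}\quad\text{has symbol}\quad\Pi^t=e^{itD}\Pi.$$
All these operations on symbols are local in $y$.

Call a series *even* or *odd* according to its behaviour under $(h,t,Z)\mapsto(-h,-t,-Z)$. The substitution $Z'\mapsto-Z'$ in the proof of Lemma 5 shows that $\circ$ respects parity. The series $\Pi$ and $\Pi^t$ are even, and $D$ is odd.

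### 3.2. A module of rank one

Fix $y$. The operator $\mathcal P=\Pi_0*_0$ is the Bargmann projector. Its range consists of the $L^2$ functions that are $\Pi_0$ times a $J$-holomorphic function.

Write $\ell=z+\bar z$ with $z$ complex linear, and put $v=|d\rho|_J^2/4\pi$. Then $v=1$ on $\mathcal U$. On the holomorphic factor, $\mathcal P\bar z$ acts as a constant vector field sending $z$ to $v$. Hence the function
$$w=e^{itz-vt^2/2}\,\Pi_0$$
satisfies
$$\mathcal P(e^{it\ell}\Pi_0)=e^{-vt^2/2}w,\qquad \partial_tw=i\mathcal P(\ell w),\qquad \Pi_0*_0w=w=w*_0\Pi_0^t.\tag{8}$$
The last two identities follow from the first by idempotence.

Let $\mathcal G$ consist of the products of $w$ with polynomials in $(t,Z)$ having $\operatorname{End}E$-valued $C_b^\infty$ coefficients. Completing the square shows that $|w|$ is a translate of $\Pi_0$ by a vector of length $O(|t|)$. So the $\mathcal S$-seminorms of elements of $\mathcal G$ grow polynomially in $t$.

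The convolutions in (8) are Gaussian integrals. Inserting a polynomial $R(t,Z,Z')$ into such an integral multiplies its value by
$$[R]=\int R(t,Z,Z_*+Z')\,e^{-\pi|Z'|_J^2}\beta\,dZ',\tag{9}$$
where the complex critical point $Z_*$ is linear in $(t,Z)$. This is a polynomial in $(t,Z)$ of total degree at most $\deg R$. Therefore $\mathcal G[[h]]$ is stable under $m\mapsto\Pi\circ m$ and $m\mapsto m\circ\Pi^t$. Put
$$\mathcal M=\{m\in\mathcal G[[h]]:\ \Pi\circ m=m=m\circ\Pi^t\}.$$
By (8) and (9), the even series
$$\tilde u=\Pi\circ(e^{vt^2/2}\Pi^t)$$
belongs to $\mathcal M$, has leading term $w$, and equals $\Pi$ at $t=0$.

For $b\in C_b^\infty(X,\operatorname{End}E)[t]$, the operator $T_b$ acts on $\mathcal M$ by $T_bm=\Pi\circ(bm)$. It multiplies the leading term by $b$.

**Lemma 6.** Let $u\in\mathcal M$ have leading term $w$. Every $m\in\mathcal M$ can be written uniquely as $\sum h^jT_{b_j(t)}u$, with $b_j$ polynomial in $t$. If $m$ and $u$ are even, $b_j$ has parity $j$.

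*Proof.* The argument follows the criterion for Toeplitz operators in [MM2]. Write the leading term of $m$ as $m_0=Rw$. The ratio of the integral kernels of $m_0*_0$ and $w*_0$ is $R(Z-Z')$.

Both operators are unchanged by left multiplication by $\mathcal P$, so the ratio is holomorphic in $Z$. Both are unchanged by right multiplication by $e^{it\ell}\mathcal Pe^{-it\ell}$, so it is antiholomorphic in $Z'$. Hence $R=b_0(y,t)$ is independent of $Z$.

Now $m-T_{b_0}u\in h\mathcal M$, and we iterate. Uniqueness is clear from the leading terms, and it implies the parity statement. ∎

**Proposition 7.**

(a) For $a\in C_b^\infty$, uniformly for $x\in\mathcal U$,
$$p^{-n}(T_ae^{itA})(x,x)\sim e^{it\rho(x)/h-t^2/2}\sum_jh^ja_j(x,t),$$
where $a_j$ is a polynomial in $t$ of parity $j$, and $a_0=\beta a$.

(b) Let $\chi\in C_c^\infty(\mathcal U)$ equal $1$ near $V$. Then
$$P\chi e^{it\rho/h}P\sim e^{-t^2/2}\sum_jh^jT_{b_j(t)}e^{itA}.\tag{10}$$
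Here $b_j$ is a polynomial in $t$ of parity $j$, $b_0=\chi$, and $b_j(0)=0$ for $j\ge1$.

(c) Near $V$ we have $b_1=\frac16\kappa\,(it)^3$ for a scalar function $\kappa$.

*Proof.* We first construct the symbol of the propagator. Put
$$\mathcal Lm=\partial_tm-i\,\Pi\circ(Dm).$$
For $m\in\mathcal M$, applying $\partial_t$ and $D$ to $m=m\circ\Pi^t$ gives
$$\mathcal Lm=(\mathcal Lm)\circ\Pi^t+i(m-\Pi\circ m)\circ(D\Pi^t)=(\mathcal Lm)\circ\Pi^t.$$
Also $\Pi\circ\mathcal Lm=\mathcal Lm$. So $\mathcal L$ preserves $\mathcal M$, and it reverses parity. By (8), it acts on leading terms by $bw\mapsto(\partial_tb)w$.

Start with $\tilde u$. If $\mathcal L$ applied to the current approximation is $h^j\gamma_j(t)w+O(h^{j+1})$, add the correction $h^jT_b\tilde u$ with $b=-\int_0^t\gamma_j$. This produces an even $u\in\mathcal M$ with leading term $w$, such that $u|_{t=0}=\Pi$ and $\mathcal Lu=0$.

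Let $u^N$ be the sum of the terms of $u$ of order less than $N$. Since $\Pi\circ u=u$ and $\mathcal Lu=0$,
$$(\partial_t-iA)\big(P\operatorname{Op}(u^N)e^{it\rho/h}\big)=O(h^{N-1}\langle t\rangle^{M})$$
for some $M$. Duhamel's formula gives
$$e^{itA}Pe^{-it\rho/h}\sim\operatorname{Op}(u).\tag{11}$$

(a) Multiply (11) by $T_a$ on the left and by $P^t$ on the right. By (B1) and Cauchy–Schwarz, the kernel of $PRP^t$ is bounded by $Cp^n\|R\|$. Together with Lemma 5, this shows that the kernel of $T_ae^{itA}Pe^{-it\rho/h}$ has a pointwise expansion with symbol $T_au$. Set $Z=0$.

(b) The operator $P\chi P^t$ has symbol $e^{-t^2/2}m$, where $m=\Pi\circ(\chi e^{vt^2/2}\Pi^t)$ is an even element of $\mathcal M$ with leading term $\chi w$. Apply Lemma 6 and (11). At $t=0$ we have $m=T_\chi u$, so $b_j(0)=0$ for $j\ge1$.

(c) Near $V$ we have $\tilde u=m=u+hT_{b_1}u+O(h^2)$. Hence
$$\mathcal L\tilde u=h\,(\partial_tb_1)\,w+O(h^2).\tag{12}$$
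By the definition of $\tilde u$, the left side vanishes at $t=0$. Since $b_1$ is odd, it remains to show that $\partial_tb_1$ is scalar and has degree at most $2$.

By (B2), the formula for $\mathcal D_1$, and (9), the coefficient of $h$ in $\tilde u$ is $Rw$, with $R$ scalar of degree at most $3$. In the same way, the coefficient of $h$ in $\Pi\circ\tilde u$ arises by inserting a scalar polynomial $R'$ of degree at most $3$ into $\Pi_0*_0w$. Thus $[R']=R$.

The coefficient of $h$ in $\Pi\circ(D\tilde u)$ is then $[\ell(Z')R'+q(Z')]\,w$. By (8), $\partial_tw=i\ell(Z_*)w$. Therefore
$$\partial_tb_1=\partial_tR-i\big[\ell(Z'-Z_*)R'\big]-i[q].$$
Gaussian integration by parts replaces $\ell(Z'-Z_*)R'$ by a first derivative of $R'$. So all three terms are scalar of degree at most $2$. ∎

We extend $\kappa$ from a neighbourhood of $V$ to a compactly supported function.

## 4. Proof of Theorem 4

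**Lemma 8.** We have
$$T\sim\Phi(A)+\sum_{j\ge1}h^jR_j\Phi'(A),$$
where $R_j$ is a polynomial in $A$ of parity $j+1$, and $R_1=\frac16T_\kappa(A^2-1)$.

*Proof.* Let $K(t)=P\chi e^{it\rho/h}P$. Bounded convergence of the Dirichlet integral gives, in the strong sense,
$$T_{\chi\mathbf 1_W}=\tfrac12T_\chi+\frac1{2\pi i}\int_0^\infty\big(K(t)-K(-t)\big)\frac{dt}t.\tag{13}$$
Since $d\rho\ne0$ on $\operatorname{supp}\chi$, we may integrate by parts in the kernel
$$\int P(x,x')\chi(x')e^{it\rho(x')/h}P(x',y)\,dv_X(x').$$
Each step gains $h/|t|$ and, by (B1), loses $h^{-1}$. Schur's test gives $K(t)=O(\langle t\rangle^{-\infty})$ uniformly in $h$.

Let $R(t)$ be the remainder of order $N$ in (10). Then $R(t)-R(-t)$ is simultaneously
$$O(h^N\langle t\rangle^M),\qquad O(\langle t\rangle^{-\infty}),\qquad O(|t|/h).$$
Taking the geometric mean, it is $O(h^{(N-1)/3}|t|^{1/3}\langle t\rangle^{-1})$. We may therefore substitute (10) into (13) term by term. Writing $b_j=\sum_kb_{jk}(it)^k$, we obtain
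$$T_{\chi\mathbf 1_W}\sim T_\chi\Phi(A)+\sum_{j\ge1}h^j\sum_{k\ge1,\ k\equiv j\ (2)}T_{b_{jk}}\Phi^{(k)}(A).$$

By (6) and the Gaussian tails of $\Phi$,
$$T_{(1-\chi)\mathbf 1_W}=T_{1-\chi}\Phi(A)+O(h^\infty).$$
For the same reason, changing $b_{jk}$ away from $V$ has an effect $O(h^\infty)$. Finally, $\Phi^{(k)}/\Phi'$ is a polynomial of parity $k-1$, equal to $s^2-1$ for $k=3$. ∎

**Lemma 9.** Let $Q_1,\dots,Q_N$ be any polynomials in $A$ with Hermitian coefficients, with $Q_j$ of parity $j+1$. Suppose $0<\delta\le\frac1{16}$ and $\delta\deg Q_j\le\frac18$, and define $B=B_N$ as in (4). If $F'$ is Schwartz, then
$$F(B)\sim F(A)+\sum_{j\ge1}h^j\sum_{l\ge1}Y_{jl}\,F^{(l)}(A).\tag{14}$$
The inner sums are finite. The $Y_{jl}$ are polynomials in $A$ of parity $j+l$, independent of $F$ and $\delta$. The term of order $j$ is $Q_jF'(A)$ plus terms determined by $Q_1,\dots,Q_{j-1}$, where $Q_j=0$ for $j>N$. For $j=1$ it is exactly $Q_1F'(A)$.

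*Proof.* Write $\Sigma=B-A$, $Y(t)=e^{itB}e^{-itA}$, and $F'(s)=\int\varphi(t)e^{its}dt$. Then
$$F(B)-F(A)=\int\varphi(t)\,\frac{Y(t)-1}{it}\,e^{itA}\,dt.\tag{15}$$

*Decay.* By (B3), $[A,T_a]$ is a series of Toeplitz operators in positive odd powers of $h$. Hence $\operatorname{ad}_A^k\Sigma=O(1)$ for every $k\ge0$. Since $Y'=iYe^{itA}\Sigma e^{-itA}$, every derivative of $Y$ is bounded uniformly in $t$ and $h$. Integrating by parts in (15) gives
$$(F(B)-F(A))\langle A\rangle^M=O(1)\quad\text{for every }M.\tag{16}$$

*Formal solution.* By (B3), products and adjoints of polynomials in $A$ expand as series in $h$ of such polynomials. These expansions respect parity if $h$ and $A$ are both counted as odd. Since $\|A\|=O(h^{-1})$, they hold in the following weighted sense: the remainder of order $K$ becomes $O(h^K)$ after right multiplication by a sufficiently high power of $\langle A\rangle^{-1}$.

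In this sense the cutoff $\zeta$ may be replaced by $1$. Indeed, for every $m$,
$$1-\zeta(h^\delta A)=h^{\delta m}\zeta_m(h^\delta A)A^m$$
with $\zeta_m$ bounded.

Now solve
$$Y'=i(\Sigma Y+[A,Y]),\qquad Y(0)=1$$
as a formal series $1+\sum_{j\ge1}h^jY_j(t)$. Both operations on the right raise the order in $h$. So $Y_j'$ is $iQ_j$ plus terms determined by $Q_1,\dots,Q_{j-1}$. It follows that $Y_j=\sum_{l\ge1}(it)^lY_{jl}$, with the stated parity.

*Remainder.* Let $\mathcal E(t)$ be the error in the differential equation for the series truncated before order $K$. This truncation differs from $Y(t)$ by
$$\int_0^te^{i(t-s)B}\mathcal E(s)e^{-i(t-s)A}ds.$$
The weight $\langle A\rangle^{-M}$ commutes with the last factor. By (15), the remainder $R_K$ in (14) therefore satisfies $R_K\langle A\rangle^{-M}=O(h^K)$ for some $M$. By (16), also $R_K\langle A\rangle^M=O(1)$. Hence
$$\|R_K\|^2=\big\|R_K\langle A\rangle^{-M}\,\langle A\rangle^MR_K^*\big\|=O(h^K).$$
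Since $K$ is arbitrary, (14) follows. ∎

*Proof of Theorem 4.* Suppose inductively that
$$T-\Phi(B_N)\sim\sum_{j>N}h^jR_j\Phi'(A),$$
with $R_j$ of parity $j+1$ and independent of $\delta$. For $N=0$ this is Lemma 8.

For Schwartz $F$, Taylor's formula for $e^{itA}T_ae^{-itA}$ gives
$$F(A)T_a\sim\sum_k\frac1{k!}(\operatorname{ad}_A^kT_a)F^{(k)}(A).$$
So the adjoint of our expansion has the same form, and its leading polynomial has the adjoint coefficients. Since $T-\Phi(B_N)$ is self-adjoint, we may average the two expansions and assume that $R_{N+1}$ has Hermitian coefficients. At the first step, this replaces $\kappa$ by its real part.

Put $Q_{N+1}=R_{N+1}$. By Lemma 9, $\Phi(B_{N+1})-\Phi(B_N)$ has an expansion of the same form, beginning with $h^{N+1}Q_{N+1}\Phi'(A)$. Subtracting it completes the induction. ∎

For small $s$, let $\sigma(s)=\frac r{2\sqrt\pi}S(\{\rho=s\})$. This is the density of the push-forward of $r\mu$ by $\rho$, and $\sigma(0)=c_1$. Define
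$$\bar\kappa=\frac r{2\sqrt\pi}\int_V\kappa\,dS,\qquad c_2=\frac{\bar\kappa}6-\frac{\sigma'(0)}2.\tag{17}$$

## 5. Proof of Theorem 3

*Decay away from $V$.* We use Jensen's inequality, as in the Berezin–Lieb argument of [CE]. For a unit vector $e$ in the fibre at $x$, put $s_x=P(\cdot,x)e$. For $0<\gamma\le1$, (B1) gives
$$\langle T^\gamma s_x,s_x\rangle\le\|s_x\|^{2-2\gamma}\langle Ts_x,s_x\rangle^\gamma\le Cp^ne^{-c\gamma\,d(x,W)/h}.$$
The same holds with $1-T$ and $X\setminus W$ in place of $T$ and $W$. In particular,
$$\operatorname{tr}T^\gamma=O(p^n).\tag{18}$$
If $\gamma$ is the Hölder exponent of $g$, then $|g(t)|\le C\min(t,1-t)^\gamma$. This proves the first bound in (a). It also shows that $g(T)$ is trace class and that $X\setminus\mathcal U$ contributes $O(p^{-\infty})$ to its trace.

*The kernel.* Extend $g$ by zero and mollify it at scale $\epsilon$. The uniform error is $O(\epsilon^\gamma)$. By Fourier inversion, the mollified function is operator Lipschitz with constant $O(\epsilon^{-2})$. Taking $\epsilon=h^{(N+1)/3}$, Theorem 4 gives
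$$\|g(T)-G(B_N)\|=O(h^{\gamma(N+1)/3}).$$
Since $N$ is arbitrary, Lemma 9 gives
$$g(T)\sim G(A)+\frac h6T_\kappa(A^2-1)G'(A)+\sum_{j\ge2}h^j\sum_lY_{jl}G^{(l)}(A).\tag{19}$$

A remainder $R=PRP$ has kernel $O(p^n\|R\|)$. Each term of (19) is a sum of operators $T_aF(A)$ with $F=s^kG^{(l)}$ Schwartz. To these we apply Proposition 7(a) and Fourier inversion. This proves (a), and shows that $I_j$ is a finite sum of terms
$$a(x)\,\partial_s^{k'}\big((s^kG^{(l)})*\Phi'\big)(s),\qquad k+k'+l\equiv j\pmod2,\tag{20}$$
with smooth coefficients $a$ independent of $g$.

*The trace.* Integrate over $\mathcal U$, substitute $\rho=hs$, and expand the smooth coefficients in powers of $hs$. The integral of $s^m$ against the function of $s$ in (20) has the form $\int G\Theta$, where $\Theta$ is a polynomial of parity $m+j$. This proves the expansion in (b), with $\Theta_0=\sigma(0)=c_1$.

At the next order, the term $a_1$ of Proposition 7(a) gives a derivative in $s$, whose integral is zero. The other two contributions are
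$$\sigma'(0)\int sG\,ds+\frac{\bar\kappa}6\int(s^2-1)G'\,ds=-2c_2\int sG\,ds.\qquad∎$$

## 6. The Weyl law

We first need the sharp Weyl law for smooth symbols, uniformly in a parameter. Results of this type are classical on compact manifolds; see [DG] and, for Toeplitz operators, [BPU]. We give a proof in our setting.

**Proposition 10.** For small $\epsilon$ and $s$, the number of eigenvalues of $T_{\rho+\epsilon\kappa}$ above $s$ is
$$p^n\,r\mu\{\rho+\epsilon\kappa>s\}+p^{n-1}\mathcal R(p,\epsilon,s),$$
with $\mathcal R$ bounded. If the closed characteristics of $V$ have measure zero, then $\mathcal R$ has a limit as $(p^{-1},\epsilon,s)\to0$.

*Proof.* Put $f=\rho+\epsilon\kappa$, $H=T_f$ and $U_t=e^{itpH}$. Since $\|T_{f+1}\|_1=O(p^n)$, the projector $\mathbf 1_{H>s}$ has rank $O(p^n)$.

In Steps 1 and 2, let $0\le a\in C_c^\infty(\mathcal U)$ and $t_1>0$. Assume that no point of $\operatorname{supp}a$ is periodic with period at most $t_1$ for the Hamiltonian flow of $\rho$.

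*Step 1: for small $\epsilon$ and every $N$,*
$$|\operatorname{tr}(T_aU_t)|\le C_Np^n\langle pt\rangle^{-N},\qquad |t|\le t_1.\tag{21}$$

Fix $(x_*,t_*)\in\operatorname{supp}a\times[-t_1,t_1]$. There is a scalar $b\in C_c^\infty$ such that the smooth function $(b\circ\phi_t-b)/t$ does not vanish for $(x,t,\epsilon)$ near $(x_*,t_*,0)$. For $t_*=0$ this uses $d\rho\neq0$; otherwise it uses $\phi_{t_*}(x_*)\ne x_*$. By compactness and a partition of unity, we may work in one such neighbourhood. There we prove (21) by induction on $N$, uniformly for matrix symbols $a$ in bounded sets with fixed support. The case $N=0$ is the trace norm bound.

By (7), $U_tT_bU_{-t}-T_b=t\,\Gamma_t$, where $\Gamma_t$ has a Toeplitz expansion whose leading symbol is invertible on $\operatorname{supp}a$. By (B3) we can construct a finite sum $M=\sum p^{-j}T_{m_j(t)}$, with symbols supported in $\operatorname{supp}a$, such that $\|T_a-M\Gamma_t\|_1=O(p^{n-N})$. Cyclicity of the trace gives
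$$t\operatorname{tr}(M\Gamma_tU_t)=\operatorname{tr}\big(M[U_t,T_b]\big)=\operatorname{tr}\big([T_b,M]U_t\big).$$
Since $b$ is scalar, $p[T_b,M]$ has a Toeplitz expansion in trace norm, again with symbols supported in $\operatorname{supp}a$. This gains a factor $(p|t|)^{-1}$ and completes the induction.

*Step 2: localized counting.* Put $N_a(s)=\operatorname{tr}(T_a\mathbf 1_{H>s})$. This function is nonincreasing, and $\operatorname{tr}(T_ae^{i\tau H})$ is the Fourier transform of $-dN_a$. By (5), the trace norm version of (B3), and (B2),
$$\operatorname{tr}(T_ae^{i\tau H})=\int e^{i\tau s}\big(p^n\sigma_0(s)+p^{n-1}\sigma_1(s)\big)ds+O(p^{n-2}\langle\tau\rangle^{m})$$
for some $m$. Here $\sigma_0$ is the density of the push-forward of $ra\mu$ by $f$. Since $df\ne0$ on $\operatorname{supp}a$, both $\sigma_i$ are compactly supported and smooth in $(s,\epsilon)$.

Add an $O(p^{n-2})$ multiple of a fixed bump function to the density so that the total masses agree. Let $\Delta(\tau)$ be the resulting difference of Fourier transforms. For $|\tau|\le t_1p$, it is simultaneously
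$$O(p^n|\tau|),\qquad O(p^{n-2}\langle\tau\rangle^m),\qquad O(p^n\langle\tau\rangle^{-\infty}),$$
the last by (21). The geometric mean with weights $\frac18,\frac34,\frac18$ gives
$$\int_{|\tau|\le t_1p}|\Delta(\tau)/\tau|\,d\tau=O(p^{n-3/2}).$$

We now use Esseen's smoothing inequality [P, Chapter V, §1]. It concerns a finite positive measure and a signed measure of the same mass with density bounded by $M_0$. It states that, for every $\tau_0>0$, their distribution functions differ by at most
$$C\int_{-\tau_0}^{\tau_0}|\Delta(\tau)/\tau|\,d\tau+CM_0/\tau_0,$$
with $C$ absolute. Taking $\tau_0=t_1p$ gives
$$\Big|N_a(s)-\int_s^\infty(p^n\sigma_0+p^{n-1}\sigma_1)\Big|\le C\,\frac{\sup\sigma_0}{t_1}\,p^{n-1}+O(p^{n-3/2}).\tag{22}$$

*Step 3: summation.* Write $1=a_++a_-+a$ with nonnegative terms, where $a$ is supported near $V$ and $a_\pm$ are supported in $\{\pm\rho\ge c\}$. By (6) and the rank bound, for small $\epsilon$ and $s$,
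$$N_{a_+}(s)=\operatorname{tr}T_{a_+}+O(p^{-\infty}),\qquad N_{a_-}(s)=O(p^{-\infty}).$$
There is $t_0>0$ such that no point in a fixed neighbourhood of $V$ has period at most $t_0$. So (22), with $t_1=t_0$, shows that $\mathcal R$ is bounded.

Now assume the measure-zero condition, and let $t_1$ be large. The orbits of $\rho$ in $V$ are its characteristics. The points of $V$ with period at most $t_1$ therefore form a compact null set. Taking the support of $a$ close enough to $V$, we can split $a=a'+a''$ into nonnegative parts such that:

- $\operatorname{supp}a''$ contains no point of period at most $t_1$;
- the density $\sigma_0$ associated with $a'$ is at most $1/t_1$ for small $\epsilon$.

Apply (22) to $a'$ with time $t_0$ and to $a''$ with time $t_1$. For small $(\epsilon,s)$, we find that $\mathcal R$ differs from a continuous function of $(\epsilon,s)$ by at most $C/t_1+O(p^{-1/2})$, with $C$ independent of $t_1$. Thus $\limsup\mathcal R-\liminf\mathcal R\le2C/t_1$ as $(p^{-1},\epsilon,s)\to0$. Let $t_1\to\infty$. ∎

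### Proof of Theorem 1, apart from (3)

In the stated range, $|\alpha|=O(\sqrt{\log p})$ and $|\Phi(\alpha\pm h^2)-\Phi(\alpha)|\ge cp^{-\Lambda-1}$. Choose $N>2\Lambda+2$ in Theorem 4. By the min–max principle,
$$\operatorname{rank}\mathbf 1_{B_N>\alpha+h^2}\le N_p(\Phi(\alpha))\le\operatorname{rank}\mathbf 1_{B_N>\alpha-h^2}.\tag{23}$$

We next replace $A^2-1$ in $Q_1$ by its value at the spectral parameter. Put
$$\varphi(s)=\tfrac16(s^2-1)\zeta(h^\delta s),\qquad \psi(s)=\frac{\varphi(s)-\varphi(\alpha)}{s-\alpha}.$$
Then $\varphi=O(h^{-2\delta})$ and $\psi=O(h^{-\delta})$. With $\delta$ as in Lemma 9,
$$B_N=A+h\operatorname{Re}(T_\kappa\varphi(A))+O(h^{3/2}).$$
The operator $M=1+\frac h2T_\kappa\psi(A)$ is invertible. Multiplying out, and using $\psi(A)(A-\alpha)=\varphi(A)-\varphi(\alpha)$, gives
$$B_N-\alpha=M\big(A-\alpha+h\varphi(\alpha)T_\kappa+O(h^{3/2})\big)M^*.$$
The shifts $\pm h^2$ in (23) can be absorbed in the error term. Congruence preserves the dimension of the positive spectral subspace. Hence $N_p(\Phi(\alpha))$ lies between the two counting functions of Proposition 10 with
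$$\epsilon=\tfrac16h^2(\alpha^2-1),\qquad s=h\alpha\pm Ch^{5/2}.$$

Taylor's formula gives
$$r\mu\{\rho+\epsilon\kappa>s\}=c_0-c_1s-\tfrac12\sigma'(0)s^2+\bar\kappa\epsilon+O(|s|^3+|s\epsilon|+\epsilon^2).$$
By (17), therefore,
$$N_p(\Phi(\alpha))=c_0p^n-c_1\alpha p^{n-1/2}+\big(c_2(\alpha^2-1)+O(1)\big)p^{n-1}.\tag{24}$$
This proves the first assertion.

Under the measure-zero condition, the $O(1)$ in (24) is uniformly $c_3+o(1)$, for a constant $c_3$ independent of $\Lambda$. To identify it, take $\Lambda=4$ and use $\operatorname{tr}T=\int_0^1N_p(\lambda)\,d\lambda$. By (18),
$$\int_0^{p^{-4}}N_p\,d\lambda=\sum_j\min(\lambda_j,p^{-4})\le p^{-2}\operatorname{tr}T^{1/2}=O(p^{n-2}).$$
The interval $[1-p^{-4},1]$ contributes $O(p^{n-4})$. Both $\alpha$ and $\alpha^2-1$ have Gaussian mean zero, so integrating (24) gives
$$\operatorname{tr}T=c_0p^n+c_3p^{n-1}+o(p^{n-1}).$$
This proves the second assertion. ∎

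### Proof of Corollary 2

Put $x_j=(c_0p^n-j)/(c_1p^{n-1/2})$, and define $\alpha_p$ by $\Phi(-\alpha_p)=1/p$. By (24), for $|\alpha|\le\alpha_p$,
$$N_p(\Phi(\alpha))-j=c_1p^{n-1/2}\big(x_j-\alpha+O(h\langle\alpha\rangle^2)\big).$$
The left side is nonnegative exactly when $\lambda_j>\Phi(\alpha)$.

If $|x_j|\le\alpha_p-1$, take $\alpha=x_j\pm Ch\langle x_j\rangle^2$ with $C$ large. Since $\langle s\rangle^2\Phi'(s)$ is bounded, we get $\lambda_j=\Phi(x_j)+O(h)$.

If $x_j>\alpha_p-1$, take $\alpha=\alpha_p-2$. Then both $\lambda_j$ and $\Phi(x_j)$ exceed $\Phi(\alpha_p-2)=1-O(h)$. The case $x_j<-\alpha_p+1$ is symmetric.

Finally, the Bargmann transform identifies the localization operator of $R\Omega$ with $T$ on $X=\mathbb C$, where $p=R^2$ and $W$ is a reflection of $\Omega$. On $\mathbb C$, (B1)–(B3) hold for real $p$, and no proof uses that $p$ is an integer. This gives (2). ∎

## 7. The constant $c_2$ in the Kähler case

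In this case $\beta=1$, and $\Pi_1$, $\theta_3$ and $\nabla\Pi_0$ all vanish. So $\Pi\circ k=\mathcal Pk$ modulo $h^2$. At $y\in V$, modulo $h^2$,
$$\mathcal L\tilde u=e^{t^2/2}\,\mathcal P\big(t+iD(1-\mathcal P)\big)e^{itD}\Pi_0.$$

Let $\mathbb E$ denote integration against $e^{-\pi|Z|^2}dZ$. Let $\mathcal Q$ be the projector onto the orthogonal complement of the holomorphic functions in the corresponding $L^2$ space. Evaluating (12) at $Z=0$ gives, modulo $h^2$,
$$-\tfrac i2h\kappa t^2e^{-t^2}=t\,\mathbb E\,e^{itD}+i\,\mathbb E\big(D\,\mathcal Qe^{itD}\big).$$
Comparing the coefficients of $t^2$,
$$h\kappa=\mathbb E\big(D\,\mathcal Q(D^2)\big)-2\,\mathbb ED+O(h^2).$$
We have $\mathcal Q\ell=\bar z$ and $\mathcal Q(\ell^2)=\bar z^2+2|z|^2-2$. Since $\mathcal Q$ is self-adjoint and $D=\ell+hq+O(h^2)$,
$$\kappa=\mathbb E\big(q\,(2z^2+\bar z^2+4|z|^2-4)\big).$$

Let $Z_1,Z_2$ be the coordinates along $\nu,J\nu$, so that $z=\sqrt\pi(Z_1+iZ_2)$. The form $q$ is $-\sqrt\pi\,\mathrm{II}$ applied to the tangential part of $Z$, so it does not involve $Z_1$. The factor multiplying $q$ has mean zero and depends only on $Z_1,Z_2$. Thus only the term $-\sqrt\pi\,\mathrm{II}(J\nu,J\nu)Z_2^2$ of $q$ contributes. From
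$$\mathbb E(Z_2^2z^2)=-\frac1{2\pi},\qquad \mathbb E\big(Z_2^2(|z|^2-1)\big)=\frac1{2\pi},$$
we obtain
$$\kappa=-\frac{\mathrm{II}(J\nu,J\nu)}{2\sqrt\pi}\quad\text{on }V.$$
The first variation of area gives $\sigma'(0)=-\frac r{4\pi}\int_V\operatorname{tr}\mathrm{II}\,dS$. Substituting into (17) proves (3) and completes the proof of Theorem 1. ∎
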